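\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\me}[1]{\mathrm{e}^{#1}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\La}{\Lambda_\kappa}
\newcommand{\Ln}{\Lambda_0}
\newcommand{\Mp}{\mathcal{M}_+}

\begin{document}

\title[Sobolev norms for Kolmogorov operators]{A short proof of the equivalence of Sobolev norms for Kolmogorov operators with critical drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bui, Duong, and Merz compared the $L^p$-Sobolev norms generated by $(-\Delta)^{\alpha/2}+\kappa|x|^{-\alpha}x\cdot\nabla$ with the ordinary homogeneous ones. We give a short proof of their theorem, based on Duhamel's formula, one explicit supersolution, and one Schur test. It uses neither square functions nor heat kernel bounds for the perturbed operator. The proof also removes their additional restriction on the Sobolev exponent and makes the case $\alpha=2$ unconditional.
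\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main result}

\subsection{Introduction}

Let $d\in\N$ and $\alpha\in(1,2]$ with $\alpha<(d+2)/2$. We study the Kolmogorov operator
\begin{equation}\label{eq:op}
  \La=(-\Delta)^{\alpha/2}+\kappa|x|^{-\alpha}x\cdot\nabla \quad\text{in }\R^d.
\end{equation}
It describes a stable process, or Brownian motion, that is pulled towards the origin if $\kappa>0$ and pushed away from it if $\kappa<0$. The two terms in \eqref{eq:op} scale alike, so the drift matters on every length scale. One may nevertheless ask whether powers of $\La$ and of $\Ln=(-\Delta)^{\alpha/2}$ define equivalent norms.

For the Hardy operator $(-\Delta)^{\alpha/2}+\kappa|x|^{-\alpha}$, this question was answered in \cite{KMVZZ,FMS,Merz,BD}. For $\La$, it was treated by Bui, Duong, and Merz \cite{BDM}. They start from the sharp heat kernel bounds of \cite{KSS,KS} and extend them to complex times. They then derive square function estimates by Calder\'on--Zygmund theory and bound differences of kernels region by region. We show that all these steps can be avoided.

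\subsection{Main result}

We write $A\wedge B$ and $A\vee B$ for the minimum and the maximum. Let $M=\alpha$ if $\alpha<2$ and $M=\infty$ if $\alpha=2$. As in \cite{BDM}, the coupling constant is
\[
  \kappa=\Psi(\beta),\qquad \frac{d+\alpha}{2}<\beta<d+M,
\]
where $\Psi(\beta)=d-\beta$ if $\alpha=2$ and
\begin{equation}\label{eq:psi}
  \Psi(\beta)=2^{\alpha-1}\,
  \frac{\Gamma\big(\frac\beta2\big)}{\Gamma\big(\frac\beta2+1-\frac\alpha2\big)}\cdot
  \frac{\Gamma\big(\frac{d-\beta}2+\frac\alpha2\big)}{\Gamma\big(\frac{d-\beta}2\big)},
  \qquad 0<\beta<d+\alpha,
\end{equation}
if $\alpha<2$. By the strict log-convexity of $\Gamma$, both quotients in \eqref{eq:psi} are positive and strictly decreasing on $(0,d)$. Moreover, $\Psi\le0$ on $[d,d+M)$. Hence, for all $\alpha\in(1,2]$,
\begin{equation}\label{eq:mono}
  \Psi(\gamma)>\kappa\quad\text{for }0<\gamma<\beta\wedge d.
\end{equation}
We also record that $\beta\wedge d>d/2>\alpha-1$.

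Throughout, $-\La$ is the generator of a $C_0$ semigroup on $L^2(\R^d)$. We use only the following three properties of it.
\begin{itemize}
\item[(K1)] The domain of $\La$ contains $H^\alpha(\R^d)$, and $\La$ acts there by \eqref{eq:op}.
\item[(K2)] If $u\in L^2$ and $0\le u\le1$, then $0\le\me{-t\La}u\le1$.
\item[(K3)] $\me{-t\La}(u\circ\lambda O)=(\me{-\lambda^\alpha t\La}u)\circ\lambda O$ for all $\lambda>0$ and $O\in O(d)$.
\end{itemize}
Here (K1) is meaningful because $\||x|^{1-\alpha}\nabla u\|_2\lesssim\|u\|_{H^\alpha}$, by Hardy's inequality and $\alpha-1<d/2$.

These properties come with the definition of the operator. In \cite[Section~1.2]{BDM}, $\La$ is the algebraic sum \eqref{eq:op} on $H^\alpha$, and its semigroup is positive and $L^\infty$-contractive. Property (K3) then holds because the expression is homogeneous and rotation invariant and the domain is invariant. As in that paper, the existence of the semigroup is part of the setting.\footnote{For $d\ge3$ and $\alpha<2$, the semigroup is obtained in \cite{KSS,KS} as the strong $L^2$-limit of the semigroups with drifts $\kappa(|x|^2+\epsilon)^{-\alpha/2}x$, and (K1)--(K3) follow by letting $\epsilon\to0$. For $\alpha=2$, it is generated by the sectorial form of \eqref{eq:op} on $H^1$, and (K2) follows from the criteria in \cite[Chapter~2]{Ouh}. For $d\le2$ we adopt the setting of \cite{BDM} and do not revisit the construction. Our results hold for every realization satisfying (K1)--(K3).}

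By (K3), the norm of $\me{-t\La}$ on $L^2$ is independent of $t>0$. Thus the semigroup is bounded, the fractional powers of $\La$ are defined, and Balakrishnan's formula
\begin{equation}\label{eq:bal}
  \La^sf=\frac{s}{\Gamma(1-s)}\int_0^\infty\big(f-\me{-T\La}f\big)\frac{dT}{T^{1+s}},\qquad 0<s<1,
\end{equation}
holds for $f$ in the domain of $\La$; see \cite[Section~IX.11]{Yos}.

\begin{theorem}[Equivalence of Sobolev norms]\label{main}
Let $d,\alpha,\beta,\kappa$ be as above, let $s\in(0,1]$, and assume
\begin{equation}\label{eq:range}
  1\vee\frac d\beta<p<\frac{d}{\alpha s},
  \qquad\text{that is,}\qquad \alpha s<\frac dp<\beta\wedge d.
\end{equation}
Then
\[
  \|\La^sf\|_{L^p(\R^d)}\sim\|\Ln^sf\|_{L^p(\R^d)}\quad\text{for all }f\in C_c^\infty(\R^d).
\]
\end{theorem}

The constants in $\lesssim$ and $\sim$ depend only on fixed parameters such as $d,\alpha,\beta,s,p$. We abbreviate $\|\cdot\|_p=\|\cdot\|_{L^p(\R^d)}$.

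\subsection{Proof of Theorem \ref{main}}

The theorem follows from two inequalities. The first one says that $\La^s-\Ln^s$ is of lower order.

\begin{theorem}[Reversed Hardy inequality]\label{reversed}
Under the assumptions of Theorem~\ref{main}, for every $\epsilon>0$ there is $C_\epsilon$ such that
\[
  \|\La^sf-\Ln^sf\|_p\le\epsilon\|\Ln^sf\|_p+C_\epsilon\big\||x|^{-\alpha s}f\big\|_p
  \quad\text{for all }f\in C_c^\infty(\R^d).
\]
\end{theorem}

The second one controls the last term by either operator.

\begin{theorem}[Generalized Hardy inequality]\label{hardy}
Under the assumptions of Theorem~\ref{main},
\[
  \big\||x|^{-\alpha s}f\big\|_p\lesssim\|\La^sf\|_p\wedge\|\Ln^sf\|_p
  \quad\text{for all }f\in C_c^\infty(\R^d).
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
The function $\Ln^sf$ is bounded and $O(|x|^{-d-\alpha s})$ at infinity, so $\|\Ln^sf\|_p<\infty$. Theorem~\ref{reversed} with $\epsilon=1/2$ and Theorem~\ref{hardy} give
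\begin{align*}
  \|\La^sf\|_p&\le\tfrac32\|\Ln^sf\|_p+C\big\||x|^{-\alpha s}f\big\|_p\lesssim\|\Ln^sf\|_p,\\
  \tfrac12\|\Ln^sf\|_p&\le\|\La^sf\|_p+C\big\||x|^{-\alpha s}f\big\|_p\lesssim\|\La^sf\|_p.\qedhere
\end{align*}
\end{proof}

\subsection{Discussion of Theorem \ref{main}}

\subsubsection{Comparison with earlier results}

Theorem~\ref{main} contains \cite[Theorem~1.2]{BDM}, which has three further hypotheses.
\begin{enumerate}
\item It assumes $p<d/(d-\beta)$ if $\beta<d$.
\item For $\alpha=2$, it assumes a weighted Gaussian upper bound for $\me{-t\La}$.
\item For the inequality $\|\Ln^sf\|_p\lesssim\|\La^sf\|_p$, it assumes $\alpha s<\alpha-1$.
\end{enumerate}
Whether the last condition can be relaxed is left open in \cite[Remark~1.6]{BDM}, where the question is linked to gradient bounds for $\me{-t\La}$. We need no such bounds, because the small multiple of $\|\Ln^sf\|_p$ in Theorem~\ref{reversed} can be absorbed.

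\subsubsection{Origin of the ideas}

The division into a reversed and a generalized Hardy inequality is that of \cite{FMS,BDM} and goes back to \cite{KMVZZ}. From \cite[Section~4]{BDM} we also take the use of Duhamel's formula with the gradient on the free semigroup, and the idea of moving a power of $\Ln$ onto $f$. Comparing fractional powers through their integral representations is classical; see, e.g., \cite{Kato}. Our absorption argument is a fractional version of the way Calder\'on--Zygmund estimates are deduced from Rellich inequalities in \cite{MSS}.

Lemma~\ref{schur} is the homogeneous kernel lemma of Stein and Weiss \cite{SW}, formulated without kernels. Powers of $|x|$ serve as Lyapunov functions for $\La^*$ in \cite{KSS,KS}, and the link between supersolutions and Hardy inequalities is well known; see, e.g., \cite{BDK}. Our contribution is to observe that one truncated power can replace the heat kernel bounds (Proposition~\ref{average}), and that the pointwise estimate \eqref{eq:pointwise} can replace the square functions.

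\subsection*{Organization}

Section~\ref{s:semigroup} contains the Schur test and the only estimate for $\me{-t\La}$ that we need. Theorems~\ref{reversed} and~\ref{hardy} are proved in Sections~\ref{s:reversed} and~\ref{s:hardy}.

\section{Estimates involving the semigroup of $\La$}\label{s:semigroup}

Let $\Mp$ be the cone of measurable functions $\R^d\to[0,\infty]$, modulo null sets. Inequalities between functions are meant almost everywhere. By (K2), we have $|\me{-t\La}u|\le\me{-t\La}|u|$ for $u\in L^2$. Moreover, $\me{-t\La}$ and its time integrals extend to $\Mp$ by monotone convergence, and $\me{-t\La}1\le1$. For $u\in\Mp$, $0<\sigma\le1$, and $0<\rho<d$, we set
\[
  \La^{-\sigma}u:=\frac1{\Gamma(\sigma)}\int_0^\infty t^{\sigma-1}\me{-t\La}u\,dt,
  \qquad I_\rho u:=|\cdot|^{\rho-d}*u.
\]

\subsection{A Schur test}

\begin{lemma}\label{schur}
Let $1<p<\infty$ and $g(x)=|x|^{-d/p}$. Let $K:\Mp\to\Mp$ be positively homogeneous and countably additive, and let it commute with dilations and with $O(d)$. If $Kg\le Cg$, then $\|Ku\|_p\le C\|u\|_p$ for all $u\in\Mp$.
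\end{lemma}

\begin{proof}
For Borel sets $E,F\subset X:=\R^d\setminus\{0\}$, let $\mu(E,F)=\int_Eg^{p-1}K(g\one_F)\,dx$. This is a measure in each argument. It does not change if the same dilation or orthogonal map is applied to $E$ and $F$. For the shell $S=\{1\le|x|<2\}$ we therefore get
\[
  \mu(X,S)=\sum_{k\in\Z}\mu(2^kS,S)=\sum_{k\in\Z}\mu(S,2^{-k}S)=\mu(S,X)\le C\int_Sg^p\,dx.
\]
Thus $\mu(X,\cdot)$ is a Radon measure on $X$ that is invariant under dilations and $O(d)$. It must equal $C'g^p\,dx=C'|x|^{-d}\,dx$, and $C'\le C$. H\"older's inequality for the positive operator $K$ reads $(K(gv))^p\le(Kg)^{p-1}K(gv^p)$. Hence
\[
  \|K(gv)\|_p^p\le C^{p-1}\int g^{p-1}K(gv^p)\,dx=C^{p-1}C'\int g^pv^p\,dx\le C^p\|gv\|_p^p.\qedhere
\]
\end{proof}

By scaling, $I_\rho|x|^{-\gamma}$ is a finite multiple of $|x|^{\rho-\gamma}$ if $0<\rho<\gamma<d$. Taking $\gamma=d/p+b$, we recover from Lemma~\ref{schur} the Stein--Weiss inequality
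\begin{equation}\label{eq:sw}
  \big\||x|^{-a}I_{a+b}(|x|^{-b}u)\big\|_p\lesssim\|u\|_p
  \quad\text{if }a+b>0,\quad a<\frac dp,\quad \frac dp+b<d.
\end{equation}

\subsection{Time-averaged estimates}

To obtain the analog of \eqref{eq:sw} for $\La$, we need to know how the semigroup acts on powers of $|x|$.

\begin{proposition}\label{average}
Let $0<\gamma<\beta\wedge d$. Then, for all $T>0$,
\begin{equation}\label{eq:average}
  \int_0^T\big(\me{-t\La}|\cdot|^{-\gamma}\big)(x)\,dt\lesssim\int_0^T(|x|^\alpha\vee t)^{-\gamma/\alpha}\,dt.
\end{equation}
\end{proposition}

\begin{proof}
Let $\mathcal A$ denote the expression \eqref{eq:op}, evaluated pointwise at $x\ne0$. For $\alpha<2$, the fractional Laplacian is understood as the usual singular integral. Then $\mathcal Av(x)\ge0$ whenever $v$ attains its global maximum at $x$.

\emph{Step 1: A supersolution.} For $\alpha<2$, $-\alpha<a<d$, and $x\neq0$, one has the classical formula (see, e.g., \cite{Kwa})
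\[
  (-\Delta)^{\alpha/2}|x|^{-a}
  =2^\alpha\frac{\Gamma\big(\frac{a+\alpha}2\big)\Gamma\big(\frac{d-a}2\big)}{\Gamma\big(\frac a2\big)\Gamma\big(\frac{d-a-\alpha}2\big)}\,|x|^{-a-\alpha}.
\]
For $a=\gamma-\alpha$, the constant is $(\gamma-\alpha)\Psi(\gamma)$. Consequently, the function
\[
  h(x):=\int_{|x|}^1r^{\alpha-\gamma-1}\,dr
\]
satisfies $\Ln h=\Psi(\gamma)|x|^{-\gamma}$. (The case $\gamma=\alpha$ follows by continuity, and the case $\alpha=2$ by differentiation.) Since $x\cdot\nabla h=-|x|^{\alpha-\gamma}$, we obtain from \eqref{eq:mono}
\[
  \mathcal Ah=c|x|^{-\gamma},\qquad c:=\Psi(\gamma)-\kappa>0.
\]

\emph{Step 2: Truncation.} Let $\eta$ be smooth and nondecreasing, with $\eta=0$ on $[0,1/2]$ and $\eta=1$ on $[1,\infty)$. For $0<\epsilon<1/2$, set
\[
  h_\epsilon(x):=\int_{|x|}^1\eta(r/\epsilon)\,r^{\alpha-\gamma-1}\,dr.
\]
This function is smooth and equals $h$ for $|x|\ge\epsilon$. Fix $x\ne0$. The radial function $y\mapsto h_\epsilon(y)-\eta(|x|/\epsilon)h(y)$ is nondecreasing in $|y|$ for $|y|<|x|$ and nonincreasing for $|y|>|x|$. So it is maximal at $y=x$, and therefore
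\[
  \mathcal Ah_\epsilon(x)\ge c\,\eta(|x|/\epsilon)|x|^{-\gamma}.
\]

Next, choose $\chi\in C_c^\infty(\{|x|<1\})$ with $0\le\chi\le1$ and $\chi=1$ for $|x|\le1/2$. Then $\mathcal A[(1-\chi)h]$ is bounded. For $|x|\le2$, this holds because $(1-\chi)h$ is smooth, vanishes near the origin, and is integrable against $(1+|y|)^{-d-\alpha}$. For $|x|>2$, we have $\mathcal A[(1-\chi)h]=c|x|^{-\gamma}-\Ln(\chi h)$, and $\chi h$ is integrable and supported in the unit ball.

It follows that $w_\epsilon:=\chi h_\epsilon=h_\epsilon-(1-\chi)h\in C_c^\infty(\R^d)$ satisfies
\[
  0\le w_\epsilon\le h\vee0,\qquad c\,\eta(|x|/\epsilon)|x|^{-\gamma}\le\La w_\epsilon+C,
\]
with $C$ independent of $\epsilon$. We apply $\int_0^T\me{-t\La}\,dt$ to the last inequality. By (K1) and (K2), the right side becomes at most $w_\epsilon-\me{-T\La}w_\epsilon+CT\le w_\epsilon+CT$. Let $U(T,x)$ denote the left side of \eqref{eq:average}. Monotone convergence as $\epsilon\to0$ gives
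\[
  U(T,x)\lesssim(h(x)\vee0)+T.
\]

\emph{Step 3: Scaling.} By (K3), $U(T,x)=R^{\alpha-\gamma}U(T/R^\alpha,x/R)$ for $R>0$. Hence
\[
  U(T,x)\lesssim\int_{|x|}^Rr^{\alpha-\gamma-1}\,dr+TR^{-\gamma}\quad\text{for }R\ge|x|.
\]
Outside one null set of points $x$, this holds for all rational $R$ and $T$, and then for all $R$ and $T$ by continuity and monotonicity. Take $R=|x|\vee T^{1/\alpha}$. Each of the two terms is then at most the right side of \eqref{eq:average}; for the first one, substitute $t=r^\alpha$.
\end{proof}

\begin{proposition}\label{riesz}
Let $1<p<\infty$, $\sigma\in(0,1]$, and $a+b=\alpha\sigma$, where $a<d/p$ and $d/p+b<\beta\wedge d$. Then
\[
  \big\||x|^{-a}\La^{-\sigma}(|x|^{-b}u)\big\|_p\lesssim\|u\|_p\quad\text{for all }u\in\Mp.
\]
\end{proposition}

\begin{proof}
Put $\gamma=d/p+b$, so that $\alpha\sigma<\gamma<\beta\wedge d$. If $\sigma<1$, we integrate \eqref{eq:average} against $T^{\sigma-2}\,dT$. If $\sigma=1$, we let $T\to\infty$. In both cases,
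\[
  \La^{-\sigma}|x|^{-\gamma}\lesssim\int_0^\infty t^{\sigma-1}(|x|^\alpha\vee t)^{-\gamma/\alpha}\,dt\sim|x|^{\alpha\sigma-\gamma}.
\]
Together with (K3), this shows that $K=|x|^{-a}\La^{-\sigma}|x|^{-b}$ satisfies the assumptions of Lemma~\ref{schur}.
\end{proof}

\section{Proof of the reversed Hardy inequality (Theorem \ref{reversed})}\label{s:reversed}

Let $s$ and $p$ be as in Theorem~\ref{main}, and let $f\in C_c^\infty(\R^d)$. We shall dominate $\La^sf-\Ln^sf$ in terms of
\[
  G_\delta f(x):=\int_0^\infty\Big(\frac r{|x|}\Big)^\delta r^{-\alpha s}|Q_rf(x)|\,\frac{dr}r,
  \qquad Q_r:=r^{1+\alpha}\nabla\Ln\me{-r^\alpha\Ln}.
\]
This quantity involves only the free operator.

\begin{lemma}\label{free}
Let $0<\delta<d/p$. For every $\epsilon>0$ there is $C_\epsilon$, independent of $f$, such that
\[
  \|G_\delta f\|_p\le\epsilon\|\Ln^sf\|_p+C_\epsilon\big\||x|^{-\alpha s}f\big\|_p.
\]
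\end{lemma}

\begin{proof}
For $\theta\in\{0,s\}$, we have $Q_rf=r^{\alpha\theta-d}\,k(\cdot/r)*\Ln^\theta f$, where $k$ is the kernel of the Fourier multiplier $i\xi|\xi|^{\alpha(1-\theta)}\me{-|\xi|^\alpha}$. The derivatives of order $j\le d$ of this multiplier are $O(|\xi|^{1-j})$ at the origin and decay rapidly at infinity. So they are integrable, and $|k(z)|\lesssim(1+|z|)^{-d}$. Since
\[
  \int_0^\infty r^{\rho}(r+|z|)^{-d}\,\frac{dr}r\sim|z|^{\rho-d}\quad\text{for }0<\rho<d,
\]
we obtain, for $0<\delta_0<d$ and $\alpha s<\delta_1<d$,
\[
  G_{\delta_0}f\lesssim|x|^{-\delta_0}I_{\delta_0}|\Ln^sf|,\qquad
  G_{\delta_1}f\lesssim|x|^{-\delta_1}I_{\delta_1-\alpha s}|f|.
\]
Choose $0<\delta_0<\delta$ and $\delta\vee\alpha s<\delta_1<d/p$. By \eqref{eq:sw} with $(a,b)=(\delta_0,0)$ and with $(a,b)=(\delta_1,-\alpha s)$,
\[
  \|G_{\delta_0}f\|_p\lesssim\|\Ln^sf\|_p,\qquad\|G_{\delta_1}f\|_p\lesssim\big\||x|^{-\alpha s}f\big\|_p.
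\]
Finally, $y^\delta\le\epsilon y^{\delta_0}+C_\epsilon y^{\delta_1}$ for all $y>0$. Hence $G_\delta f\le\epsilon G_{\delta_0}f+C_\epsilon G_{\delta_1}f$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{reversed}]
Since $\nabla\me{-\tau\Ln}f\to0$ uniformly as $\tau\to\infty$, we have
\begin{equation}\label{eq:ftc}
  |\nabla\me{-\tau\Ln}f|\le\int_\tau^\infty|\nabla\Ln\me{-t\Ln}f|\,dt
  =\alpha\int_{\tau^{1/\alpha}}^\infty r^{-1}|Q_rf|\,\frac{dr}r,\qquad\tau\ge0.
\end{equation}
If $s=1$, then \eqref{eq:ftc} with $\tau=0$ gives $|\La f-\Ln f|\le|\kappa||x|^{1-\alpha}|\nabla f|\lesssim G_{\alpha-1}f$. Since $\alpha-1<d/p$, Lemma~\ref{free} yields the claim.

Now let $s<1$. We choose $\sigma>0$ such that, with $\delta:=\alpha-1-\alpha\sigma$,
\begin{equation}\label{eq:sigma}
  0<\delta<\frac dp,\qquad s+\sigma<1,\qquad\frac dp+\alpha\sigma<\beta\wedge d.
\end{equation}
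It suffices to take $\alpha\sigma$ slightly larger than $m:=(\alpha-1-d/p)\vee0$. Indeed, by \eqref{eq:range}, we have $m<\alpha-1$ and $m<\alpha-\alpha s$, and $d/p+m=(d/p)\vee(\alpha-1)<\beta\wedge d$.

The map $\tau\mapsto\me{-\tau\Ln}f$ is continuously differentiable in $H^\alpha$. By (K1), we may thus differentiate $\me{-(T-\tau)\La}\me{-\tau\Ln}f$ in $\tau$, and we obtain Duhamel's formula
\[
  \me{-T\Ln}f-\me{-T\La}f=\kappa\int_0^T\me{-(T-\tau)\La}\big(|x|^{-\alpha}x\cdot\nabla\me{-\tau\Ln}f\big)\,d\tau.
\]
We insert it into the difference of the formulas \eqref{eq:bal} for $\La$ and $\Ln$, and we write $T=t+\tau$. The elementary bound $(t+\tau)^{-1-s}\le t^{\sigma-1}\tau^{-s-\sigma}$ separates the two time variables:
\begin{align*}
  |\La^sf-\Ln^sf|
  &\lesssim\int_0^\infty\!\!\int_0^\infty(t+\tau)^{-1-s}\,\me{-t\La}\big(|x|^{1-\alpha}|\nabla\me{-\tau\Ln}f|\big)\,dt\,d\tau\\
  &\lesssim\La^{-\sigma}\Big(|x|^{1-\alpha}\int_0^\infty\tau^{-s-\sigma}|\nabla\me{-\tau\Ln}f|\,d\tau\Big).
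\end{align*}
By \eqref{eq:ftc}, Tonelli's theorem, and $s+\sigma<1$, the inner integral is at most a constant times
\[
  \int_0^\infty r^{\alpha(1-s-\sigma)-1}|Q_rf|\,\frac{dr}r=|x|^\delta G_\delta f.
\]
Since $1-\alpha+\delta=-\alpha\sigma$, we arrive at
\begin{equation}\label{eq:pointwise}
  |\La^sf-\Ln^sf|\lesssim\La^{-\sigma}\big(|x|^{-\alpha\sigma}G_\delta f\big).
\end{equation}
By \eqref{eq:sigma}, Proposition~\ref{riesz} applies with $(a,b)=(0,\alpha\sigma)$ and gives $\|\La^sf-\Ln^sf\|_p\lesssim\|G_\delta f\|_p$. Lemma~\ref{free} concludes the proof.
\end{proof}

\section{Proof of the generalized Hardy inequality (Theorem \ref{hardy})}\label{s:hardy}

Since $f$ is a constant multiple of $|\cdot|^{\alpha s-d}*\Ln^sf$, the bound by $\|\Ln^sf\|_p$ follows from \eqref{eq:sw} with $(a,b)=(\alpha s,0)$. In the same way, the bound by $\|\La^sf\|_p$ follows from Proposition~\ref{riesz} with $\sigma=s$ and $(a,b)=(\alpha s,0)$, once we know that
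\begin{equation}\label{eq:inverse}
  |f|\le\La^{-s}|\La^sf|.
\end{equation}

To justify \eqref{eq:inverse}, let
\[
  J_\lambda:=\lambda(\lambda+\La)^{-1}=\int_0^\infty\lambda\me{-\lambda t}\me{-t\La}\,dt,\qquad\lambda>0.
\]
By the mean ergodic theorem for bounded semigroups on reflexive spaces \cite[Section~VIII.4]{Yos}, $J_\lambda f$ converges in $L^2$ as $\lambda\to0$. The limit is zero. Indeed, $\lambda\me{-\lambda t}\le\lambda^st^{s-1}$ implies $|J_\lambda f|\le\Gamma(s)\lambda^s\La^{-s}|f|$, and $\La^{-s}|f|$ is finite almost everywhere by Proposition~\ref{riesz}.

Write $(1-z)^s=1-\sum_{k\ge1}c_kz^k$, where $c_k\ge0$ and $\sum_kc_k=1$. The functional calculus for generators of bounded semigroups \cite[Chapter~3]{Haase} gives
\[
  \frac1{\Gamma(s)}\int_0^\infty\me{-\lambda t}t^{s-1}\me{-t\La}\La^sf\,dt
  =(\lambda+\La)^{-s}\La^sf=f-\sum_{k\ge1}c_kJ_\lambda^kf.
\]
The left side is bounded in modulus by $\La^{-s}|\La^sf|$. The powers of $J_\lambda$ are bounded on $L^2$ by $\sup_t\|\me{-t\La}\|_{2\to2}$, so the right side tends to $f$ in $L^2$ as $\lambda\to0$. This proves \eqref{eq:inverse}, and hence Theorem~\ref{hardy}. \qed

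\end{document}
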